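\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{claim}{Claim}
\newtheorem*{maintheorem}{Main Theorem (power utility)}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ai}{\operatorname{Ai}}

\title{Optimal Mining Pools Without a Financier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A mining pool turns rare block rewards into a steadier income. Fisch, Pass and shelat
proved that for miners with utility $x^\alpha$ and discounting, the geometric pool is
optimal among \emph{pure} pools, which hand out each reward at once. They left open the
design of pools that keep a budget.

We find the optimum over all \emph{self-financing} pools, which start with nothing and
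never borrow, for every smooth strictly concave utility. An optimal pool exists, and in
the steady state it matches fee-free pay-per-share backed by an outside financier. For
utility $x^\alpha$ it beats the geometric pool by the factor $p^{\alpha-1}$, where $p$ is
the probability that a share is a block. It is also better than the geometric steady state
for every share after every history, including the first share. Its first $T$ shares lose
at most $(\Gamma+o(1))T^{1/3}$ in total relative to the optimum, where $\Gamma$ is given
explicitly by the first zero of the Airy function. No self-financing pool achieves a
smaller constant.
\end{abstract}

\section{Introduction}

Proof-of-work systems pay for computation through a lottery, and a small miner may wait
years for a win. Miners therefore form pools. A pool can insure its members by dividing
each reward among many of them, and it can also insure them by holding money. The second
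method usually relies on an operator who puts up capital and charges for the risk. This
paper determines what a pool can achieve when the only money it holds is money it has
mined.

\subsection{Overview of Mining Pools}

\paragraph{Shares and blocks.}
Members prove their effort by submitting partial solutions called \emph{shares}. Each share
is a full solution, or \emph{block}, with a small probability $p$, and a block earns the
pool a reward $B$. Rosenfeld~\cite{Ros} analyzes the standard payout rules, which fall into
three groups.
\begin{itemize}
\item \emph{Pure} pools, such as the proportional, pay-per-last-$N$-shares (PPLNS) and
geometric pools, divide a reward among past shares as soon as it arrives.
\item \emph{Pay-per-share} (PPS) pools pay a fixed price for each share. The operator
supplies the capital and can go bankrupt.
\item Best-effort variants of PPS pay the fixed price only as far as the pool's luck
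allows.
\end{itemize}

\paragraph{Optimal pools.}
Fisch, Pass and shelat~\cite{FPS} value a share by its discounted expected utility and
value a pool by the limit of this quantity, its \emph{steady-state utility}. Their main
theorem says that for $u(x)=x^\alpha$ and discount factor $\delta$, the geometric pool with
ratio $\gamma=\delta^{1/(1-\alpha)}$ is optimal among pure pools. Under the different
objective of variance, Roughgarden and Shikhelman~\cite{RS} show that PPS is optimal, and
that PPLNS is optimal under restrictions that include a no-deficit condition.

Pools with a budget are posed as future work in~\cite[\S4.2]{FPS}, where two obstacles are
identified. Saving hurts the early miners, so the pool may never start. Also, the saving
schemes considered there can always be improved by saving more, which suggests that no
optimum exists. This leaves the following question.
\begin{quote}
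\emph{What is the best pool that uses no outside money, and would its first miners agree
to join it?}
\end{quote}

\subsection{Our Results}

\paragraph{Modeling mining pools.}
We keep the utility model of~\cite{FPS} and enlarge the class of pools. A
\emph{self-financing} pool may pay any submitted share at any time, by any randomized and
history-dependent rule, as long as it has never paid out more than it has earned.

\paragraph{Defining optimality.}
We first maximize the steady-state utility. That criterion ignores the sacrifice of early
miners, so we also minimize the \emph{shortfall} $R(T)$: the total utility by which the
first $T$ shares fall below the optimal steady state. The pool is not told $T$.

\paragraph{Main theorems.}
Let $\omega=2.3381\ldots$, where $-\omega$ is the largest zero of the Airy function $\Ai$.
In the setting of~\cite{FPS}, our results read as follows.

\begin{maintheorem}
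Let $u(x)=x^\alpha$ with $0<\alpha<1$. Let $U_{\rm geo}=pB^\alpha(1-\gamma)^{\alpha-1}$ be
the steady-state utility of the optimal geometric pool, and put
\[
U^*=p^{\alpha-1}U_{\rm geo},\qquad
\Gamma=\omega\alpha\Big(\frac{3(1-\alpha)(1-p)^2}{2p^2}\Big)^{1/3}U^*.
\]
There is one explicit self-financing pool with all of the following properties.
\begin{enumerate}
\item Its steady-state utility is $U^*$. No self-financing pool has a higher one.
\item After every history, the next share has expected utility greater than $U_{\rm geo}$.
\item Its shortfall is at most $(\Gamma+o(1))T^{1/3}$. Every self-financing pool has
$\limsup_T R(T)/T^{1/3}\ge\Gamma$.
\end{enumerate}
\end{maintheorem}

For $p=10^{-5}$ and $\alpha=1/2$, the ratio $U^*/U_{\rm geo}$ is about $316$. The gain is
so large because the model evaluates each period separately and a pure pool pays nothing in
most periods.

Theorems~\ref{thm:main} and~\ref{thm:rate} prove these statements for general utility
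functions. The second statement then requires that the best pure pool is not solo mining,
and the third requires a curvature condition. Theorem~\ref{thm:pure} extends the theorem
of~\cite{FPS} on pure pools to general utilities.

Our pool buys each share at a price close to $pB$ and pays the price in installments. It
lowers the price when its reserve is small and raises it when the reserve is large. Keeping
a reserve near a level $L$ takes price changes of order $1/L$, which cost order $1/L^2$ in
utility per share. The reserve itself withholds order $L$ from the miners. Balancing
$T/L^2$ against $L$ gives the exponent $1/3$.

\paragraph{Incentive compatibility.}
The incentives of pool members are studied in~\cite{Ros,SBBR}, among others. In the model
of~\cite{FPS}, a share mined solo or in any pure pool with a fixed rule is worth at most
$U_{\rm geo}$. By the second property, no state of our pool gives a small miner a reason to
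hop to any of these alternatives. As with PPS, we make no claim of resistance to sabotage
by block withholding~\cite{DU}.

\paragraph{Related techniques.}
Several ingredients are known in other settings. Dividing a fixed sum optimally over time
is the cake-eating problem~\cite{Gale}. That a patient saver can approach the utility of
his mean income goes back to Yaari~\cite{Yaari} and Schechtman~\cite{Sch}. Cube-root losses
appear in the dynamic pricing of large queues~\cite{KR,VBMW}; see~\cite{QV} for recent work
on the underlying tradeoff. Ata and Barjesteh~\cite{AB} solve a Brownian control problem
with quadratic cost by means of a Riccati equation and Airy functions, and the diffusion
with drift $\Ai'/\Ai$ is that of Ferrari and Spohn~\cite{FS}. Our price rule is a discrete
version of that diffusion with a growing scale, and we analyze it with standard Lyapunov
drift arguments. To our knowledge, the optimal self-financing pool, its guarantee after
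every history, and the sharp constant for an unknown horizon are new. The proofs work
directly with the discrete process and use none of these results.

\section{The Utility Model}

\subsection{Mining Pools}

Share $t$ is submitted in period $t=1,2,\dots$ and earns the pool $Y_t\in\{0,B\}$. The
history $\F_t$ contains $Y_1,\dots,Y_t$ and any coins the pool has tossed. Each $Y_t$ is
independent of $\F_{t-1}$ and equals $B$ with probability $p\in(0,1)$. We write
\[
\mu=pB,\qquad \sigma^2=p(1-p)B^2 .
\]

\begin{definition}
A \textbf{pool} is a family of $\F_{t+i}$-measurable payments $X_{t,i}\ge0$, where
$X_{t,i}$ goes to share $t$ in period $t+i$ and $i\ge0$. Its outlay in period $n$ and its
reserve after that period are
\[
C_n=\sum_{i=0}^{n-1}X_{n-i,i},\qquad S_n=\sum_{t=1}^n(Y_t-C_t).
\]
The pool is \textbf{pure} if $C_n\le Y_n$ for all $n$. It is \textbf{self-financing} if
$S_n\ge0$ for all $n$.
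\end{definition}

Pure pools are self-financing. So are the pools of~\cite[\S4.2]{FPS} that pass rewards
forward to later shares.

\subsection{Player Utility}

Throughout, $\delta\in(0,1)$, and $u:[0,\infty)\to[0,\infty)$ is continuous, increasing,
strictly concave and differentiable on $(0,\infty)$, with $u(0)=0$. The right derivative
$u'(0)$ may be infinite. As in~\cite{FPS}, miners are small, so each share is valued
separately.

\begin{definition}
The \textbf{utility} of share $t$ is $U_t=\sum_{i\ge0}\delta^i\,\E[u(X_{t,i})]$. Its
\textbf{conditional utility} is the same sum with expectations conditioned on $\F_{t-1}$.
\end{definition}

The most utility that a sure amount $c\ge 0$ can give one share is
\begin{equation}\label{eq:V}
V(c)=\max\Big\{\sum_{i\ge0}\delta^iu(x_i)\ :\ x_i\ge0,\ \sum_{i\ge 0}x_i\le c\Big\}.
\end{equation}
We call the maximizer $x(c)=(x_0(c),x_1(c),\dots)$ the \emph{annuity} of $c$.
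Claim~\ref{cl:annuity} shows that it exists and is unique. A financier who charged no fee
could give every share $V(\mu)$. This is at least the value $u(\mu)$ of a single PPS
payment, which is the benchmark mentioned in~\cite[\S4.2]{FPS}.

\subsection{Pool Optimality}

\begin{definition}
The \textbf{steady-state utility} of a pool is $\lim_t U_t$, when the limit exists. Its
\textbf{shortfall} is $R(T)=\sum_{t=1}^T\big(V(\mu)-U_t\big)$.
\end{definition}

We call $V$ \emph{regular} if, for some $\lambda$ and some $\kappa>0$,
\[
V(\mu+y)=V(\mu)+\lambda y-\tfrac{\kappa}{2}y^2+o(y^2)\qquad(y\to0).
\]
Constants in $O(\cdot)$ may depend on $u,\delta,p,B$ and on quantities declared to be
fixed. They do not depend on time or on the state of the pool.

\section{The Optimal Pool}

We prove three theorems. The \emph{reserve pool} that they refer to is defined in
Section~\ref{sec:pool}.

\begin{theorem}\label{thm:pure}
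The pure pool $X_{t,i}=x_i(Y_{t+i})$ gives every share conditional utility $pV(B)$. Every
pure pool satisfies $\sum_{t\le T}U_t\le T\,pV(B)+O(1)$.
\end{theorem}

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item[(a)] Every self-financing pool satisfies
$\sum_{t\le T}U_t\le \big(T+\frac{\delta}{1-\delta}\big)V(pB)$.
\item[(b)] The reserve pool is self-financing and has steady-state utility $V(pB)>pV(B)$.
\item[(c)] If $\delta u'(0)>u'(B)$, then in the reserve pool every share has conditional
utility greater than $pV(B)$ after every history.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:rate}
Suppose that $V$ is regular, and let
$\Gamma=\omega\,\big(\tfrac32\kappa\lambda^2\sigma^4\big)^{1/3}$.
\begin{enumerate}
\item[(a)] Every self-financing pool has $\limsup_T R(T)/T^{1/3}\ge\Gamma$.
\item[(b)] The reserve pool has $R(T)\le(\Gamma+o(1))\,T^{1/3}$.
\end{enumerate}
\end{theorem}

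For $u(x)=x^\alpha$ we have $u'(0)=\infty$, and Claim~\ref{cl:annuity} gives
$V(c)=(1-\gamma)^{\alpha-1}c^\alpha$. Hence $V$ is regular, with $\lambda=\alpha V(\mu)/\mu$
and $\kappa=\alpha(1-\alpha)V(\mu)/\mu^2$. Substituting these values gives the Main Theorem.
In this case the pool in Theorem~\ref{thm:pure} is the geometric pool of~\cite{FPS}.

\subsection{Annuities and pure pools}

\begin{claim}\label{cl:annuity}
The maximizer in~\eqref{eq:V} exists, is unique, is nonincreasing in $i$, and sums to $c$.
The function $V$ is concave and strictly increasing, and $V(pB)>pV(B)$. If $x_i(c)>0$, then
$\delta^iu'(x_i(c))=u'(x_0(c))$. Moreover $x_1(B)>0$ if and only if $\delta u'(0)>u'(B)$.
For $u(x)=x^\alpha$ we have $x_i(c)=c(1-\gamma)\gamma^i$ and
$V(c)=(1-\gamma)^{\alpha-1}c^\alpha$.
\end{claim}

\begin{proof}
The feasible set is compact in the product topology, and the objective is a uniformly
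convergent series of continuous functions. So a maximizer exists. It is unique by strict
concavity. It is nonincreasing because otherwise we could swap two coordinates, and it uses
the whole budget because $u$ is increasing. The last reason also makes $V$ strictly
increasing, and mixing feasible points shows that $V$ is concave. Since $u(px)>pu(x)$ for
$x>0$, the feasible point $p\,x(B)$ shows that $V(pB)>pV(B)$.

Let $c>0$. Moving mass between coordinates $0$ and $i$ shows that
$\delta^iu'(x_i)\le u'(x_0)$, with equality if $x_i>0$. Now take $c=B$. If $x_1=0$, then
$x_0=B$ and $\delta u'(0)\le u'(B)$. If $x_1>0$, then
$\delta u'(0)>\delta u'(x_1)=u'(x_0)>u'(B)$. For power utility the same conditions force
$x_i=x_0\gamma^i$, and the formula for $V$ follows from $\delta\gamma^\alpha=\gamma$.
\end{proof}

So the hypothesis of Theorem~\ref{thm:main}(c) says exactly that the best pure pool is not
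solo mining.

\subsubsection{Proof of Theorem~\ref{thm:pure}}

The stated pool has $C_n\le Y_n$, and each share has conditional utility
$\sum_i\delta^i\,p\,u(x_i(B))=pV(B)$.

For the upper bound, take any pool and group its payments by the period in which they are
made. Those made in period $n\le T$ contribute at most $V(C_n)$ to the utility of the first
$T$ shares. In period $T+j$ these shares all have age at least $j$, so the contribution is
at most $\delta^jV(C_{T+j})$. Therefore
\begin{equation}\label{eq:basic}
\sum_{t\le T}U_t\le\sum_{n\le T}\E V(C_n)+\sum_{j\ge1}\delta^j\,\E V(C_{T+j}).
\end{equation}
In a pure pool $\E V(C_n)\le\E V(Y_n)=pV(B)$, which proves the bound. \qed

\subsection{Limits of self-financing pools}

A \emph{reserve process} is a pair of adapted nonnegative sequences $(C_t,S_t)$ with
$S_0=0$ and $S_t=S_{t-1}+Y_t-C_t$. Let $\lambda>0$ be a supergradient of $V$ at $\mu$; it is
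the $\lambda$ above when $V$ is regular. Define
\[
D(c)=V(\mu)+\lambda(c-\mu)-V(c),\qquad G(T)=\sum_{t\le T}\E D(C_t),\qquad m_t=\E S_t .
\]
The function $D$ is convex and nonnegative, with $D(\mu)=0$. Also $0\le m_t\le\mu t$. Since
$\E C_t-\mu=m_{t-1}-m_t$, we have
\begin{equation}\label{eq:identity}
\sum_{t\le T}\big(V(\mu)-\E V(C_t)\big)=G(T)+\lambda m_T .
\end{equation}
Here $G(T)$ is the cost of uneven payouts, and $\lambda m_T$ is the cost of unspent money.

\subsubsection{Proof of Theorem~\ref{thm:main}(a)}

Put $\bar m_T=(1-\delta)\sum_{j\ge0}\delta^jm_{T+j}$. In the last sum
of~\eqref{eq:basic} use $\E V(C_n)\le V(\mu)+\lambda(m_{n-1}-m_n)$. Together
with~\eqref{eq:identity} and the identity
$m_T-\sum_{j\ge1}\delta^j(m_{T+j-1}-m_{T+j})=\bar m_T$, this gives
\begin{equation}\label{eq:Rlower}
R(T)\ge G(T)+\lambda\bar m_T-\frac{\delta}{1-\delta}V(\mu).
\end{equation}
The first two terms on the right are nonnegative. \qed

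\subsubsection{The tradeoff between steady payouts and a small reserve}

For $x>0$ let $z(x)=\Ai'(x-\omega)/\Ai(x-\omega)$. Appendix~\ref{app:airy} shows that
\begin{equation}\label{eq:airy}
z'(x)+z(x)^2=x-\omega,\qquad z(x)=\frac1x-\rho(x),
\end{equation}
where $\rho$ is smooth on $[0,\infty)$, $\rho(0)=0$, $0<\rho'<1$, $\rho''$ is bounded, and
$\rho(x)\to\infty$ as $x\to\infty$. In particular $0\le\rho(x)\le x$.

If $V$ is regular, put $a=\kappa\sigma^4/2$ and $\ell=(3a/\lambda)^{1/3}$. Otherwise put
$\ell=B$. In both cases define the \emph{scale}
\[
L_t=\max\{4B,\ \ell t^{1/3}\}.
\]
In the regular case $\Gamma=\omega\lambda\ell$, and
\begin{equation}\label{eq:scale}
\frac{a}{L_t^3}=\frac{\lambda}{3t}\ \text{ for large }t,\qquad
\sum_{t\le T}\frac{a\omega}{L_t^2}=\Gamma T^{1/3}+O(1).
\end{equation}

\begin{lemma}\label{lem:tradeoff}
Suppose that $V$ is regular, and fix $\tau>-1$. For an interval $J\subseteq[1,T]$, let
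$M_t=(1+\tau)L_t$ for $t\in J$ and $M_t=L_t$ otherwise. Every reserve process satisfies
\[
G(T)+\sum_{t\le T}\frac{a\,m_{t-1}}{M_t^3}\ \ge\ \sum_{t\le T}\frac{a\omega}{M_t^2}-o(T^{1/3}),
\]
uniformly in $J$.
\end{lemma}

\begin{proof}
Fix $\epsilon\in(0,1)$.

\emph{A test function.}
Choose a smooth $\chi:\mathbb R\to[0,1]$ with compact support in $(-\epsilon,\infty)$, such
that $\chi=1$ on $[0,\omega]$ and $|\chi'(x)|\le\epsilon/(2+x)$ for $x\ge0$. This is
possible because $\int_0^\infty dx/(2+x)$ diverges. Let $\phi(x)=\chi(x)z(x+\epsilon)$,
extended by zero. For $x\ge\omega$ we have $|z(x+\epsilon)|\le2+x$. Using $\chi^2\le\chi$
and~\eqref{eq:airy}, we get
\begin{equation}\label{eq:phi}
\phi'(x)+\phi(x)^2\le\chi(x)(x+\epsilon-\omega)+\epsilon\le x-\omega+2\epsilon\qquad(x\ge0).
\end{equation}
Let $H(x)=-\kappa\sigma^2\int_0^x\phi$. Then $H$, its first three derivatives, and $xH'(x)$
are bounded. For a large number $M$, put $h(s)=H(s/M)$.

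\emph{One period.}
Write $S_{t-1}=s$, $Y_t=\mu+\xi$ and $C_t=\mu-e$, so that $S_t=s+\xi+e$. We claim that,
uniformly in $s$, $\xi$ and $e$,
\begin{equation}\label{eq:onestep}
D(\mu-e)+h(s+\xi+e)\ge h(s+\xi)-\frac{h'(s)^2}{2\kappa}-o(M^{-2}).
\end{equation}
Fix $\theta\in(0,1)$, and choose $e_0\in(0,\mu)$ with $D(\mu-e)\ge\theta\kappa e^2/2$ for
$|e|\le e_0$. If $|e|>e_0$, convexity gives $D(\mu-e)\ge\theta\kappa e_0|e|/2$. Since
$h'=O(1/M)$, the left side of~\eqref{eq:onestep} is then at least $h(s+\xi)$ for large $M$.
If $|e|\le e_0$, we use $h''=O(M^{-2})$. For large $M$,
\[
D(\mu-e)+h(s+\xi+e)-h(s+\xi)\ge\frac{\theta^2\kappa}{2}e^2+h'(s+\xi)\,e
\ge-\frac{h'(s+\xi)^2}{2\theta^2\kappa}.
\]
Now $h'(s+\xi)^2=h'(s)^2+O(M^{-3})$ and $h'(s)^2=O(M^{-2})$. As $\theta$ can be arbitrarily
close to $1$, this proves~\eqref{eq:onestep}.

Averaging over $\xi$ gives $\E h(s+\xi)=h(s)+\frac{\sigma^2}{2}h''(s)+O(M^{-3})$.
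By~\eqref{eq:phi},
\[
\frac{\sigma^2}{2}h''(s)-\frac{h'(s)^2}{2\kappa}
=-\frac{a}{M^2}(\phi'+\phi^2)(s/M)\ge\frac{a(\omega-2\epsilon)}{M^2}-\frac{as}{M^3}.
\]
Hence, for all $t$ beyond a constant,
\[
\E D(C_t)+\frac{a\,m_{t-1}}{M_t^3}+\E\big[H(S_t/M_t)-H(S_{t-1}/M_t)\big]
\ge\frac{a(\omega-3\epsilon)}{M_t^2}.
\]

\emph{Summation.}
Since $xH'(x)$ is bounded, $|H(s/M_t)-H(s/M_{t+1})|=O(|\log(M_{t+1}/M_t)|)$. The total
variation of $\log M_t$ on $[1,T]$ is $O(\log T)$, and $H$ is bounded, so the terms in $H$
sum to $O(\log T)$. The omitted initial periods cost $O(1)$. Finally
$\sum_{t\le T}M_t^{-2}=O(T^{1/3})$, and $\epsilon$ was arbitrary.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:rate}(a)}

Suppose that $R(T)\le\Gamma'T^{1/3}$ for all large $T$, with $\Gamma'<\Gamma$.
By~\eqref{eq:Rlower}, $g=\liminf_TG(T)/T^{1/3}$ is finite. For each $j\ge0$, the bound
$m_n\le\mu n$ gives
\[
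\sum_{t=1}^T\frac{m_{t-1+j}}{t}\ge\sum_{n=j+1}^{T+j}\frac{m_{n-1}}{n}
\ge\sum_{n=1}^T\frac{m_{n-1}}{n}-\mu j .
\]
Averaging with weights $(1-\delta)\delta^j$ yields
$\sum_{t\le T}m_{t-1}/t\le\sum_{t\le T}\bar m_{t-1}/t+O(1)$. Now apply
Lemma~\ref{lem:tradeoff} with $\tau=0$, then~\eqref{eq:scale}, then~\eqref{eq:Rlower}:
\begin{align*}
(\Gamma-o(1))T^{1/3}
&\le G(T)+\sum_{t\le T}\frac{\lambda\bar m_{t-1}}{3t}\\
&\le G(T)+\sum_{t\le T}\frac{R(t-1)-G(t-1)+O(1)}{3t}\\
&\le G(T)+(\Gamma'-g+o(1))\,T^{1/3}.
\end{align*}
Dividing by $T^{1/3}$ and taking the lower limit gives $\Gamma\le\Gamma'$, a
contradiction. \qed

\subsection{The reserve pool}\label{sec:pool}

Choose $d_0\in(0,\mu)$ with $V(\mu-d_0)>pV(B)$. This is possible by Claim~\ref{cl:annuity}
and the continuity of $V$ at $\mu$. Choose $\eta>0$ with $\eta+\eta^2<x_0(B)$ and
$p\eta\le d_0/2$. When $\delta u'(0)>u'(B)$, we also take $\eta$ small enough
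that~\eqref{eq:IC} below is positive. Let $K=\max\{4B,\sigma^2/d_0\}$. For $s\ge K$ define
the \emph{fee}
\begin{equation}\label{eq:fee}
d_t(s)=\max\Big\{-d_0,\ \frac{\sigma^2}{L_t}\,z\Big(\frac{s}{L_t}\Big)\Big\}
=\max\Big\{-d_0,\ \frac{\sigma^2}{s}-\frac{\sigma^2}{L_t}\,\rho\Big(\frac{s}{L_t}\Big)\Big\}.
\end{equation}
It lies in $[-d_0,d_0]$, and it is negative when the reserve is large.

When the pool promises an annuity, it puts the whole amount in escrow and pays installment
$i$ after $i$ periods. From now on, $C_t$ denotes the amount \emph{committed} in period $t$,
and $S_t=S_{t-1}+Y_t-C_t$ denotes the uncommitted reserve, with $S_0=0$.

\begin{definition}
In period $t$, with $s=S_{t-1}$, the \textbf{reserve pool} acts as follows.
\begin{description}
\item[Stage 1 ($s<\mu$).] If $Y_t=0$, it commits nothing. If $Y_t=B$, it promises share $t$
the annuity $x(B)$ with installment $0$ reduced by $\eta+\eta^2$, and it commits a
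\emph{bonus} $\eta$. The remaining $\eta^2$ enters the reserve.
\item[Stage 2 ($\mu\le s<K$).] It promises share $t$ the annuity $x(\mu-d_0)$. If $Y_t=B$,
it also commits a bonus $\eta$.
\item[Stage 3 ($s\ge K$).] It promises share $t$ the annuity $x(\mu-d_t(s))$.
\end{description}
A bonus committed in period $t$ is paid at once to share $t-1$ if that share was submitted
in Stage~1. Otherwise it is set aside and never used.
\end{definition}

In every stage $0\le C_t\le2B$, so $|S_t-S_{t-1}|\le2B$. The reserve does not fall in
Stage~1, falls by at most $\mu$ in Stage~2, and falls by at most $2B<K$ in Stage~3. Thus
$S_t\ge0$, and $(C_t,S_t)$ is a reserve process. No money is paid before it is committed,
so the pool is self-financing.

In Stages 1 and 2 the expected increment of the reserve is at least
$b=\min\{p\eta^2,d_0/2\}>0$. In Stage~3 the increment is $Y_t-\mu+d_t(s)$, and the
conditional utility of share $t$ is exactly $V(C_t)$.

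\subsubsection{Proof of Theorem~\ref{thm:main}(c)}

In Stages 2 and 3 the conditional utility is at least $V(\mu-d_0)>pV(B)$.

Suppose share $t$ is submitted in Stage~1. Then $S_t<\mu+\eta^2<K$, so period $t+1$ is in
Stage 1 or 2. Share $t$ therefore receives the bonus at age $1$ exactly when $Y_{t+1}=B$.
Write $x_i=x_i(B)$. The conditional utility minus $pV(B)$ equals
\begin{equation}\label{eq:IC}
p\big[u(x_0-\eta-\eta^2)-u(x_0)\big]
+\delta p\Big[p\big(u(x_1+\eta)-u(x_1)\big)+(1-p)\,u(\eta)\Big].
\end{equation}
By Claim~\ref{cl:annuity}, $x_1>0$ and $u'(x_0)=\delta u'(x_1)$. As $\eta\to0$, the
expression~\eqref{eq:IC} divided by $p\eta$ tends to
\[
-u'(x_0)+\delta p\,u'(x_1)+\delta(1-p)\,u'(0)=\delta(1-p)\big(u'(0)-u'(x_1)\big)\in(0,\infty].
\]
So~\eqref{eq:IC} is positive for all small $\eta$, as the construction requires. \qed

\medskip
In words, the bonus insures a share against its own bad luck. The gain has order at least
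$\eta$, so it covers a contribution of $\eta^2$ to the reserve. Some hypothesis on $u$ and
$\delta$ is needed, as the next claim shows.

\begin{claim}\label{cl:impatient}
Suppose that $u'(0)<\infty$ and $\delta\le q^2$, where $q=u'(B)/u'(0)$. Then no
self-financing pool has $U_t>pV(B)$ for all $t$.
\end{claim}

\begin{proof}
Within this proof, $C_n$ and $S_n$ are the outlay and reserve of an arbitrary
self-financing pool. We have $0<q<1$, and $V(B)=u(B)$ by Claim~\ref{cl:annuity}. In
$\sum_tq^tU_t$, a payment made in period $n$ at age $i$ has weight
$q^{n-i}\delta^i\le q^{n}q^i$. Bound $u$ by its tangent at $Y_n$ for $i=0$, and by its
tangent at $0$ for $i\ge1$. Since $qu'(0)\le u'(Y_n)$, this gives
\[
\sum_iq^iu(X_{n-i,i})\le u(Y_n)+u'(Y_n)(C_n-Y_n).
\]
Substituting $C_n-Y_n=S_{n-1}-S_n$ and summing by parts,
\[
\sum_tq^t\big(U_t-pu(B)\big)\le\E\sum_nq^nS_n\big(qu'(Y_{n+1})-u'(Y_n)\big)\le0 .\qedhere
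\]
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:main}(b)}

We show that the reserve is rarely very small and rarely very large. Neither claim uses
regularity.

\begin{claim}\label{cl:low}
We have $S_t\to\infty$ in probability, and
$\sum_{t\le T}\E\big[(1+S_{t-1})^{-5/2}\big]=O(T^{1/6})$. In particular, for each fixed
$K'$, $\sum_{t\le T}\Pr[S_{t-1}<K']=O(T^{1/6})$.
\end{claim}

\begin{proof}
Let $f(s)=(s+K_1)^{-1/2}$, where $K_1\ge4B$ is a large constant. Write $s=S_{t-1}$ and
$r=s+K_1$. For $|\Delta|\le2B$,
\[
f(s+\Delta)-f(s)=-\tfrac12r^{-3/2}\Delta+\tfrac38r^{-5/2}\Delta^2+O(r^{-7/2}),
\]
with a constant that does not depend on $K_1$. We bound the conditional expectation of
$f(S_t)-f(s)$ in three cases.

In Stages 1 and 2 it is at most $-\frac b2r^{-3/2}+O(r^{-5/2})$.

In Stage~3 with $s\le L_t/4$, the bound $\rho(x)\le x$ gives
$d_t(s)\ge\frac{15}{16}\sigma^2/r$. Since $f$ is decreasing, we may replace the fee by this
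lower bound. The expectation is then at most
$(-\frac{15}{32}+\frac38)\sigma^2r^{-5/2}+O(r^{-7/2})$.

For large $K_1$, both of these bounds are at most $-\frac{\sigma^2}{16}r^{-5/2}$.

In Stage~3 with $s>L_t/4$, we have $d_t(s)\ge-\sigma^2s/L_t^2$. The expectation is at most
$\frac{\sigma^2}{2}r^{-1/2}L_t^{-2}+O(r^{-5/2})=O(L_t^{-5/2})$. In this case we also have
$r^{-5/2}=O(L_t^{-5/2})$.

Combining the cases,
\[
\E f(S_t)\le\E f(S_{t-1})-\frac{\sigma^2}{16}\,\E\big[f(S_{t-1})^5\big]+O(t^{-5/6}).
\]
Summing over $t$ proves the $O(T^{1/6})$ bounds. By Jensen's inequality, $g_t=\E f(S_t)$
satisfies $g_t\le g_{t-1}-\frac{\sigma^2}{16}g_{t-1}^5+o(1)$. Fix $\epsilon>0$. For large
$t$, the sequence drops by at least $\sigma^2\epsilon^5/32$ when $g_{t-1}\ge\epsilon$, and
$g_t\le2\epsilon$ otherwise. Hence $g_t\to0$, so $S_t\to\infty$ in probability.
\end{proof}

\begin{claim}\label{cl:high}
$\Pr[S_{t-1}>5L_t\log t]=O(t^{-4})$.
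\end{claim}

\begin{proof}
By~\eqref{eq:airy} there is an $x^*$ with $\sigma^2z(x)\le-B^2$ for all $x\ge x^*$. Let $t$
be large. If $S_{t-1}\ge\max\{K,x^*L_t\}$, then $d_t(S_{t-1})\le-B^2/L_t$. Hoeffding's lemma
gives $\E e^{(Y_t-\mu)/L_t}\le e^{B^2/(8L_t^2)}$, so
$\E[e^{S_t/L_t}\mid\F_{t-1}]\le e^{S_{t-1}/L_t}$. For all other values of $S_{t-1}$, the
ratio $S_t/L_t$ is bounded by a constant. Since $L_t$ is nondecreasing,
\[
\E e^{S_t/L_t}\le\E e^{S_{t-1}/L_{t-1}}+O(1).
\]
Thus $\E e^{S_{t-1}/L_t}=O(t)$, and Markov's inequality finishes the proof.
\end{proof}

Fix $K'\ge K$. By the two claims, $K'\le S_{t-1}\le5L_t\log t$ with probability tending
to~$1$. On this event the pool is in Stage~3, and
$|d_t(S_{t-1})|\le\sigma^2/K'+5\sigma^2(\log t)/L_t$. As $K'$ is arbitrary, the conditional
utility of share $t$ tends to $V(\mu)$ in probability. It always lies in $[0,V(2B)]$, so
$U_t\to V(\mu)$. The inequality $V(pB)>pV(B)$ is in Claim~\ref{cl:annuity}. \qed

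\subsection{The shortfall of the reserve pool}

Assume now that $V$ is regular. In Stage~3 the conditional utility equals $V(C_t)$, and in
the other stages it is at least $0\ge V(C_t)-V(2B)$. By~\eqref{eq:identity} and
Claim~\ref{cl:low},
\begin{equation}\label{eq:Rupper}
R(T)\le G(T)+\lambda m_T+O(T^{1/6}).
\end{equation}
We first show that the pool meets the bound of Lemma~\ref{lem:tradeoff}. Varying the scale
in that lemma then determines the time averages of $m_t$. Finally, a coupling turns these
averages into a bound on $m_T$ itself.

\begin{lemma}\label{lem:attain}
The reserve pool satisfies
\[
G(T)+\sum_{t\le T}\frac{a\,m_{t-1}}{L_t^3}\ \le\ \sum_{t\le T}\frac{a\omega}{L_t^2}+o(T^{1/3}).
\]
\end{lemma}

\begin{proof}
Fix $\epsilon>0$. Choose $e_0\in(0,d_0)$ with $D(\mu-d)\le(1+\epsilon)\kappa d^2/2$ for
$|d|\le e_0$, and let $K'=\max\{K,\sigma^2/e_0\}$. Define
\begin{align*}
h_t(s)&=\kappa\sigma^2\Big(\int_0^{s/L_t}\rho(x)\,dx-\log\max\{s,B\}\Big),\\
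Z_t&=\frac{D(C_t)}{1+\epsilon}+\frac{aS_{t-1}}{L_t^3}+h_t(S_t)-h_t(S_{t-1})-\frac{a\omega}{L_t^2}.
\end{align*}
Let $t$ be so large that $5\sigma^2(\log t)/L_t\le e_0$. Write $s=S_{t-1}$, $L=L_t$ and
$x=s/L$.

Suppose first that $K'\le s\le5L\log t$. Both $\sigma^2/s$ and $\sigma^2\rho(x)/L$ lie in
$[0,e_0]$. So the fee is $d=\sigma^2z(x)/L$, and $|d|\le e_0$. We have
\[
h_t'(s)=-\kappa\sigma^2z(x)/L,\qquad
h_t''(s)=-\kappa\sigma^2z'(x)/L^2=O(s^{-2}+L^{-2}).
\]
Since $s\ge4B$, we also have $h_t'''=O(s^{-3}+L^{-3})$ on $[s-2B,s+2B]$. The increment of
the reserve has mean $d$ and second moment $\sigma^2+d^2$. From $d=O(s^{-1}+L^{-1}\log t)$
we get $d^2h_t''(s)=O(s^{-3}+L^{-3})$. Taylor's theorem now gives
\[
\E\big[h_t(S_t)-h_t(s)\mid\F_{t-1}\big]
=-\frac{a}{L^2}\big(2z(x)^2+z'(x)\big)+O(s^{-3}+L^{-3}).
\]
Moreover $D(C_t)/(1+\epsilon)\le\kappa d^2/2=az(x)^2/L^2$. By~\eqref{eq:airy},
\[
\E[Z_t\mid\F_{t-1}]\le\frac{a}{L^2}\big(x-z(x)^2-z'(x)-\omega\big)+O(s^{-3}+L^{-3})
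=O(s^{-3}+L^{-3}).
\]

If $s<K'$, then $Z_t=O(1)$. If $s>5L\log t$, then $Z_t=O(t)$, because $s\le Bt$ and
$\rho(x)\le x$. Claims~\ref{cl:low} and~\ref{cl:high}, together with
$\sum_{t\le T}L_t^{-3}=O(\log T)$, show that $\sum_{t\le T}\E Z_t\le O(T^{1/6})$.

Since $\rho\ge0$ and $L_t$ is nondecreasing, $h_{t+1}\le h_t$. Therefore
\[
\sum_{t\le T}\big(h_t(S_t)-h_t(S_{t-1})\big)\ge h_{T+1}(S_T)-h_1(0)\ge-\kappa\sigma^2\log T .
\]
So the left side of the lemma is at most
$(1+\epsilon)\sum_{t\le T}a\omega/L_t^2+O(T^{1/6})$. As $\epsilon$ was arbitrary, the lemma
follows.
\end{proof}

\begin{claim}\label{cl:pin}
Fix $0\le v<w$ and let $J=(vT,wT]$. Then
\[
\sum_{t\in J}\frac{m_{t-1}}{L_t^3}=\frac{2\omega}{3}\sum_{t\in J}\frac1{L_t^2}+o(T^{1/3}).
\]
\end{claim}

\begin{proof}
Fix $\tau>-1$ with $\tau\ne0$. Subtract the inequality of Lemma~\ref{lem:tradeoff} from that
of Lemma~\ref{lem:attain}, both taken at horizon $\lfloor wT\rfloor$. This leaves
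\[
\big(1-(1+\tau)^{-3}\big)\sum_{t\in J}\frac{m_{t-1}}{L_t^3}
\le\omega\big(1-(1+\tau)^{-2}\big)\sum_{t\in J}\frac1{L_t^2}+o(T^{1/3}).
\]
Dividing by $1-(1+\tau)^{-3}$ gives an upper bound when $\tau>0$ and a lower bound when
$\tau<0$. The ratio $(1-(1+\tau)^{-2})/(1-(1+\tau)^{-3})$ tends to $2/3$ as $\tau\to0$, and
$\sum_{t\in J}L_t^{-2}=O(T^{1/3})$.
\end{proof}

\begin{claim}\label{cl:mono}
For $T\le n$ we have $m_T\le m_n+O(n^{1/6})$.
\end{claim}

\begin{proof}
Let $\Phi_t(s)=s+d_t(s)$ for $s\ge K$. By~\eqref{eq:fee}, $d_t$ is nonincreasing in $s$ and
has Lipschitz constant at most $\sigma^2(K^{-2}+L_t^{-2})\le1$. So $\Phi_t$ is nondecreasing
and $1$-Lipschitz. Also $\rho(s/L)/L$ decreases in $L$, so $\Phi_t\le\Phi_{t'}$ whenever
$t\le t'$.

Let $k=n-T$. Start a fresh copy $S'$ of the reserve pool at $S'_0=0$, and feed it the
rewards $Y_{k+1},Y_{k+2},\dots$. Then $S'$ has the same law as $S$. Put
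$W_j=\max\{S'_j-S_{k+j},0\}$, so that $W_0=0$. If both $S'_{j-1}$ and $S_{k+j-1}$ are at
least $K$, then
\[
S'_j-S_{k+j}=\Phi_j(S'_{j-1})-\Phi_{k+j}(S_{k+j-1})
\le\Phi_j(S'_{j-1})-\Phi_j(S_{k+j-1})\le W_{j-1},
\]
and so $W_j\le W_{j-1}$. In any other step $W_j\le W_{j-1}+4B$. By Claim~\ref{cl:low}, the
expected number of these other steps is $O(n^{1/6})$. Hence
$m_T-m_n\le\E W_T=O(n^{1/6})$.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:rate}(b)}

Claim~\ref{cl:pin} with $J=(0,T]$, Lemma~\ref{lem:attain} and~\eqref{eq:scale} give
\[
G(T)\le\big(\tfrac13\Gamma+o(1)\big)T^{1/3}.
\]
Now fix $\epsilon>0$ and let $J=(T,(1+\epsilon)T]$. For large $T$, the sum
$\sum_{t\in J}L_t^{-2}$ has order $T^{1/3}$ and is at most
$\ell\,((1+\epsilon)T)^{1/3}\sum_{t\in J}L_t^{-3}$. By Claim~\ref{cl:pin}, some $t\in J$
therefore has
\[
m_{t-1}\le\big(\tfrac23\omega+o(1)\big)\,\ell\,((1+\epsilon)T)^{1/3}.
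\]
By Claim~\ref{cl:mono} the same bound holds for $m_T$. Since $\Gamma=\omega\lambda\ell$ and
$\epsilon$ is arbitrary, $\lambda m_T\le(\frac23\Gamma+o(1))T^{1/3}$. Substituting both
bounds in~\eqref{eq:Rupper} gives $R(T)\le(\Gamma+o(1))T^{1/3}$. \qed

\section{Future Work}

\subsection{Incentive compatibility}

Let $q=u'(B)/u'(0)$. A pool can beat the pure optimum for every share when $\delta>q$, and
it cannot when $\delta\le q^2$. We do not know the exact threshold. The question does not
arise for power utility, where $q=0$. We have also kept the assumption of~\cite{FPS} that
miners are small. A large miner's shares cannot be valued separately, and such a miner can
influence the reserve.

\subsection{Faster starts}

Theorem~\ref{thm:rate} is asymptotic in $T$ with the other parameters fixed. Our start-up
stages were chosen for a short proof, and they can last a long time when $p$ is small. It
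would be useful to know the least shortfall over short horizons, subject to the guarantee
of Theorem~\ref{thm:main}(c).

\appendix
\section{The Airy Function}\label{app:airy}

We use the following classical facts~\cite{DLMF}. The function $\Ai$ is entire of order
$3/2$ and satisfies $\Ai''(y)=y\Ai(y)$. Its zeros are simple, real and negative. Writing
them as $-\omega_1>-\omega_2>\cdots$, we have $\omega_1=\omega=2.3381\ldots$ and
$\omega_k\sim(3\pi k/2)^{2/3}$.

Let $\psi(x)=\Ai(x-\omega)$, so that $z=\psi'/\psi$. Then
$z'+z^2=\psi''/\psi=x-\omega$, which is the first identity in~\eqref{eq:airy}. Put
$\nu_k=\omega_k-\omega>0$ for $k\ge2$. Hadamard's factorization theorem gives
\[
\psi(x)=\psi'(0)\,x\,e^{\beta x}\prod_{k\ge2}\Big(1+\frac{x}{\nu_k}\Big)e^{-x/\nu_k}
\]
for some constant $\beta$. The product is $1+O(x^2)$ and $\psi''(0)=-\omega\psi(0)=0$, so
$\beta=0$. Taking logarithmic derivatives, $z(x)=1/x-\rho(x)$, where
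\[
\rho(x)=\sum_{k\ge2}\Big(\frac1{\nu_k}-\frac1{x+\nu_k}\Big),\qquad
\rho'(x)=\sum_{k\ge2}\frac1{(x+\nu_k)^2},\qquad
\rho''(x)=-\sum_{k\ge2}\frac2{(x+\nu_k)^3}.
\]
Thus $\rho(0)=0$, and on $[0,\infty)$ we have $0<\rho'\le\rho'(0)$ and $\rho''$ is bounded.
Since $\sum_k1/\nu_k$ diverges, $\rho(x)\to\infty$. Finally, substituting
$z=1/x-\rho'(0)x+O(x^2)$ in $z'+z^2=x-\omega$ gives $\rho'(0)=\omega/3<1$.

\end{document}
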